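\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}

\newcommand{\U}{\widehat{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\HH}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Algebraization of bundles and maps on non-proper schemes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

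\section{Introduction}

This paper concerns Grothendieck's existence theorem for a proper scheme from
which a small closed subset has been removed. Let $A$ be a noetherian ring,
complete with respect to an ideal $I$, and $X$ a proper flat $A$-scheme. Let
$U_0$ be an open subset of $X_0=X\otimes_A A/I$ with complement $Z_0$, and $\U$
the formal completion of $X$ along $U_0$. An \textit{algebraization} of a bundle
or a map on $\U$ is an extension of it to a Zariski neighborhood of $U_0$.
Its existence is the effectiveness condition in Artin's criterion for moduli of
objects which may be singular along a moving subset, such as the points of the
Uhlenbeck compactification.

Baranovsky \cite{B1} treated the case when $A$ is a complete local algebra over
a field and $X$ is a constant family with irreducible $S_2$ fiber. He proved that
vector bundles, and principal bundles for reductive groups, can be algebraized if
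$Z_0$ has codimension $\geq 3$, and in \cite{B2} he deduced that they form
algebraic stacks. In codimension two he gave a sufficient condition, which is
also stated to be necessary. Example 1 below shows that it is not: it fails for
the simplest family in which a point of the Uhlenbeck boundary appears.

We assume only that the fibers of $X$ have depth $\geq 2$ along $Z_0$, and we
define a set $\Sigma\subset Z_0$ of \textit{critical points}, finite in each
fiber. For $S_2$ fibers these are the points of codimension exactly two. Our main
result, Theorem \ref{main}, is that \textit{a map from $\U$ to an algebraic
stack, locally of finite type with affine diagonal, admits an algebraization if
and only if it does so over the completed local ring of $X$ at each point of
$\Sigma$}. Thus there is no condition when $\Sigma$ is empty. For maps to
separated algebraic spaces there is no condition for any $\Sigma$. Both
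statements fail under the next weaker hypothesis on the diagonal (Example 3).

For bundles the local condition is explicit. A vector bundle $\{F_p\}$ can be
algebraized exactly when the cokernels of $(i_p)_*F_p\to (i_0)_*F_0$ stay bounded
at the critical points. For a principal bundle over any affine algebraic group,
reductive or not, it suffices to check this in one faithful representation. If
the base is reduced and local and the closed fiber is $S_2$, it suffices to check
it over curves in $\Spec A$. Finally, we extend the representability theorem of
\cite{B2} to non-constant families and to all targets with affine diagonal.
We do not construct the Uhlenbeck functor itself.

For $Z_0=\emptyset$ our results on stacks are known by Tannaka duality, see
\cite{L}, \cite{BH}, \cite{HR}. That method needs all coherent sheaves to be
algebraizable, which fails on $\U$, but we keep Lurie's idea of pulling back a
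smooth presentation. Algebraization of sheaves under depth conditions was studied
in \cite{SGA2}, \cite{R} and in the chapter ``Algebraic and Formal Geometry'' of
\cite{St}. The results of that chapter, which assume a dualizing complex, are
close to Theorem \ref{sheaves} in codimension $\geq 3$, and Step 5 of our proof
adapts an argument from it. Proposition \ref{key} is a relative of the theorems
of Faltings \cite{F1} on formal meromorphic functions and formal subsheaves; see
also \cite{Bo}.

Section 2 contains the notation, three examples, and the results on sheaves and
vector bundles (Theorems \ref{sheaves} and \ref{vector}). Section 3 treats maps
to stacks and principal bundles. Change of base is the subject of Section 4, and
representability that of Section 5.

\section{Algebraization for vector bundles.}

\subsection{Setup}

Let $A$ be noetherian and $I$-adically complete, and $f:X\to\Spec A$ proper and
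flat. Set $X_p=X\otimes_A A/I^{p+1}$. Fix an open subset $U_0\subset X_0$ with
complement $Z_0$, and let $i_p:U_p\to X_p$ be the corresponding open embeddings.
Write $\overline\OO_x$ for the local ring of $x\in X$ in its fiber over
$\Spec A$. Our standing assumption is
\begin{equation}\label{standing}
\depth\overline\OO_z\geq 2\qquad\textrm{for all } z\in Z_0 .
\end{equation}
Let $\U$ be the formal scheme defined by $\{U_p\}$ and $\iota:\U\to X$ the
natural flat morphism. For a coherent sheaf $E$ put $\widehat E=\iota^*E$. This
functor is exact, it commutes with $\otimes$ and $\HH$, and $\widehat E=0$
exactly when the support of $E$ misses $U_0$. A closed subset which misses $U_0$
is called \textit{negligible}, and its complement a \textit{neighborhood}. For an
$A$-module $N$ we write $\OO_N=\OO\otimes_AN$.

For $z\in Z_0$ let $X^z$ be the spectrum of the completion of $\OO_{X,z}$ at its
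maximal ideal. The preimages of the $U_p$ in $X^z$ define a formal scheme $\U^z$,
flat over $\U$. A superscript $z$ denotes pullback to $\U^z$. All the terms just
introduced are also used on $X^z$.

\begin{lemma}\label{depth}
Let $N$ be a finite $A$-module and $E$ a coherent sheaf on $X$ or $X^z$. Then
$\OO_N$ and $\HH(E,\OO_N)$ have depth $\geq2$ along every negligible set $Z$.
\end{lemma}
\textit{Proof.} A point of $Z$ specializes to a closed point $w$, and $w$ lies
over $\Spec A/I$. The intersection of $Z$ with the fiber through $w$ lies over
$Z_0$. By \eqref{standing} the ideal of $Z$ at $w$ contains two elements which
form a regular sequence on the fiber. By flatness they form a regular sequence on
$\OO_N$. The second sheaf is locally a kernel of a map $\OO_N^a\to\OO_N^b$.
$\square$

\bigskip\noindent
When $x$ is a specialization of $y$, we write $\codim(x,y)$ for the codimension
of $\overline{\{x\}}$ in $\overline{\{y\}}$. On any noetherian scheme
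\begin{equation}\label{ineq}
\depth\OO_x\leq\depth\OO_y+\codim(x,y).
\end{equation}
\textbf{Definition.} A point $x\in X$ is \textit{critical} if it is a
specialization of a point $y\neq x$ of the same fiber with
$\depth\overline\OO_y+\codim(x,y)\leq2$. The set of critical points of $Z_0$ is
denoted by $\Sigma$.

\medskip\noindent
An $S_2$ fiber is locally equidimensional, so on such a fiber $\Sigma$ consists
of the points $z\in Z_0$ with $\dim\overline\OO_z=2$.

\begin{lemma}\label{critical}
The set $\Sigma$ meets each fiber in a finite set. If $x$ is critical and $s$ is
a specialization of $f(x)$, then $x$ has a critical specialization over $s$.
\end{lemma}
\textit{Proof.} By \eqref{standing} and \eqref{ineq}, points of $\Sigma$ have
depth exactly $2$ in their fiber. If $(a,b)$ is a regular sequence in the ideal
of $Z_0$ on an affine piece of the fiber, they are associated points of
$\OO/(a,b)$. This proves the first claim.

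For the second, a saturated chain of primes from $f(x)$ to $s$ reduces us to the
case when the base is a one-dimensional local domain with generic point $f(x)$
and closed point $s$. Then $X$ is catenary. Let $y$ be as in the definition.
Choose a generic point $x'$ of $\overline{\{x\}}\cap f^{-1}(s)$, which is not
empty by properness, and a generic point $y'$ of $\overline{\{y\}}\cap f^{-1}(s)$
specializing to $x'$. By Krull's theorem $\codim(x',x)=\codim(y',y)=1$, hence
$\codim(x',y')=\codim(x,y)$. By flatness and \eqref{ineq},
$$
1+\depth\overline\OO_{y'}=\depth\OO_{X,y'}\leq\depth\overline\OO_y+1 .
$$
So $x'$ is critical. $\square$

\bigskip\noindent
We will need three known results.
\begin{prop}\label{facts}\
\begin{enumerate}
\item \textup{(\cite{EGA}, III.5.1.6.)} For a proper scheme over a noetherian
ring which is complete with respect to an ideal, completion along that ideal is
an equivalence on coherent sheaves.
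\item \textup{(\cite{SGA2}, VIII.2.3.)} The modules $H^j_x(\overline\OO_x)$ have
finite length for all $j\leq2$ if and only if $x$ is not critical.
\item \textup{(\cite{HR}, Corollary 1.5.)} If $\Y$ is a noetherian algebraic
stack with affine diagonal and $R$ a noetherian $I$-adically complete ring, then
$\Y(R)\simeq\varprojlim\Y(R/I^nR)$.
\end{enumerate}
\end{prop}
The next lemma is a form of Faltings' local-global principle \cite{F2}. For a
union $\Psi$ of closed sets, $H^j_\Psi$ denotes the direct limit of $H^j_Z$ over
closed $Z\subset\Psi$.

\begin{lemma}\label{finite}
Let $\p\in\Spec A$ and let $\Psi\subset X$ be a union of negligible sets with no
critical points over $\p$. Then $H^2_\Psi(R/\p R)$ is a finite $R$-module for
every affine open $\Spec R\subset X$.
\end{lemma}
\textit{Proof.} Replace $R$ by $R/\p R$ and put $H=H^2_\Psi(R)$. By Lemma
\ref{depth} the lower local cohomology vanishes. Hence
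$$
\Hom(R/J,H)=\Ext^2(R/J,R),\qquad H^0_x(H_x)=H^2_x(R_x)
$$
whenever $V(J)\subset\Psi$ and $x\in\Psi$. If $f(x)\neq\p$ then
$\depth R_x\geq1+\depth\overline\OO_x\geq3$, so $H^2_x(R_x)=0$. If $f(x)=\p$ then
$H^2_x(R_x)$ has finite length by Proposition \ref{facts}(ii). Present the fiber
of $R$ over $\p$ as a quotient $\overline R$ of a polynomial ring $P$ over a
field. If $H^2_x(R_x)$ is non-zero of finite length, local duality shows that $x$
is a generic point of the support of some $\Ext^j_P(\overline R,P)$. There are
finitely many such points.

Thus $H$ has finitely many associated points $x_1,\ldots,x_r$. Order them so that
no point is a specialization of a later one. Let $J_l$ be a power of the prime
ideal of $x_l$ which kills $H^0_{x_l}(H_{x_l})$. By induction on $l$, the
associated points of $J_1\cdots J_lH$ are among $x_{l+1},\ldots,x_r$. So
$J=J_1\cdots J_r$ kills $H$, and $H=\Ext^2(R/J,R)$ is finite. $\square$

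\bigskip\noindent
\textbf{Definition.} A coherent sheaf $\F$ on $\U$ (or $\U^z$) \textit{admits an
algebraization} if $\F\simeq\widehat E$ for a coherent sheaf $E$ on $X$ (or
$X^z$). If $\F=\{F_p\}$ is a vector bundle on $\U$, its \textit{defects} are the
sheaves
$$
D_p=\mathrm{Coker}\big((i_p)_*F_p\to(i_0)_*F_0\big).
$$
We say that $\F$ has \textit{bounded defect} at $z\in Z_0$ if one power of the
ideal of $Z_0$ kills the stalks $(D_p)_z$ for all $p$.

\medskip\noindent
An algebraization of a vector bundle is locally free on a neighborhood, so our
terminology agrees with \cite{B1}. The sheaf $(i_p)_*F_p$ is coherent: by Lemma
\ref{depth} it is the dual of any coherent extension of $F_p^\vee$ to $X_p$.
At a generic point $z$ of $Z_0$, bounded defect means that the lengths of
$(D_p)_z$ are bounded. If $\F=\widehat E$ then every $D_p$ is a quotient of
$\mathrm{Coker}(E\to(i_0)_*F_0)$. Therefore \textit{a bundle which admits an
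algebraization has bounded defect everywhere}.

\subsection{Examples.}

In all three examples $A=k[[t]]$ and $I=(t)$. The first one contradicts
Proposition 7(i), and the implication (iv)$\Rightarrow$(i) of Corollary 8, in the
arXiv version of \cite{B1}. These assert that for an algebraizable bundle the map
$(i_p)_*F_p\to(i_{p-1})_*F_{p-1}$ is onto in codimension two for $p\gg0$.

\bigskip\noindent
\textbf{Example 1.} Take $X=\mathbb P^2_A$, $Z_0=P=[0:0:1]\in X_0$ and
$\F=\widehat E$, where
$$
0\to\OO(-1)\xrightarrow{(x,\,y,\,tz)}\OO^{\oplus3}\to E\to0 .
$$
The sheaf $E$ is locally free away from $P$. Put $u=x/z$, $v=y/z$. Restricting to
$U_p$ and taking direct images, we see that $(i_p)_*F_p$ contains $E|_{X_p}$, and
that the quotient is the part of $H^2_P(\OO_{X_p})$ killed by $u,v,t$. This is
the line spanned by $t^p/uv$, which maps to zero in $H^2_P(\OO_{X_{p-1}})$. Hence
$$
\mathrm{Coker}\big((i_p)_*F_p\to(i_{p-1})_*F_{p-1}\big)\simeq k(P)
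\qquad\textrm{for all }p\geq1 .
$$
On the other hand, the defects $D_p\simeq k(P)$ do not grow.

\bigskip\noindent
The second example, together with Theorem \ref{vector}, shows that for a constant
family with finite $Z_0$ all bundles admit algebraizations \textit{if and only
if} $\Sigma=\emptyset$.

\bigskip\noindent
\textbf{Example 2.} Let $X=X_0\times_k\Spec A$, with $Z_0$ finite and
$z\in\Sigma$. The artinian module $H=H^2_z(\OO_{X_0})$ has infinite dimension by
Proposition \ref{facts}(ii), and $H^1(U_0,\OO)\to H$ has finite-dimensional
cokernel since $X_0$ is proper. So there are classes $\xi_n\in H^1(U_0,\OO)$
whose images in $H$ generate submodules of dimension $\geq n$. Let $\F$ be the
extension of $\OO$ by $\OO$ with class $\xi=\sum_{n\geq1}t^{n!}\xi_n$. The long
exact sequence of direct images gives $(D_p)_z=L_p/tL_p$, where $L_p$ is the
$\OO_{X_0,z}[t]$-submodule of $H[t]/t^{p+1}$ generated by $\xi$.

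Choose $g_1,\ldots,g_n\in\OO_{X_0,z}$ and linear forms
$\lambda_1,\ldots,\lambda_n$ on $H$ with $\lambda_a(g_b\xi_n)=\delta_{ab}$.
Since $(n+1)!>n\cdot n!$, the coefficient of $t^{n\cdot n!}$ in
$\det(\lambda_a(g_b\xi))$ equals $1$. Thus for $p\geq n\cdot n!$ the
$k[t]$-module $L_p$ needs at least $n$ generators. The defect is unbounded and
$\F$ has no algebraization. This applies, for instance, when $X_0$ consists of
two copies of $\mathbb P^3$ glued along a line and $z$ is a closed point of that
line, although $z$ has codimension three.

\bigskip\noindent
\textbf{Example 3.} Take $X=\mathbb P^d_A$ with $d\geq2$ and let $C$ be the conic
$xy=tz^2$ in a coordinate plane. Its special fiber is a pair of lines $L_1,L_2$;
set $Z_0=L_1\cap L_2$. Let $Y$ be the scheme glued from two copies of $X$ along
$X\setminus C$. Mapping $\U\setminus L_1$ to the first copy and $\U\setminus L_2$
to the second, we get a section of $Y\to X$ over $\U$. It extends to no
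neighborhood $U$, because $C\cap U$ is connected and would have to meet both
copies of $C$.

For $d=2$ the scheme $Y$ has affine diagonal, so separatedness is needed in
Theorem \ref{main}(iii). For $d\geq3$ it has quasi-affine diagonal and
$\Sigma=\emptyset$, so affineness of the diagonal is needed in Theorem
\ref{main}(ii).

\subsection{Algebraization of sheaves and vector bundles.}

For a coherent sheaf $\G$ on $\U$ and a finite $A$-module $N$ put
$$
\Phi(N)=\HH(\G,\OO_N).
$$
By flatness this is left exact in $N$. A coherent sheaf on $\U$ will be called
\textit{torsionless} if it embeds in $\Phi(N)$ for some $\G$ and $N$.

The functor $\iota^*$ on quasi-coherent sheaves has a right adjoint
$\F\mapsto\F^a$, namely $\iota_*$ followed by the coherator (\cite{St}, Tag
077P). It is left exact and $A$-linear. The next two statements and their proofs
apply equally on $X^z$.

\begin{prop}\label{key}
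If $\F$ is torsionless, then $\F^a$ is coherent and $\widehat{\F^a}\to\F$ is
injective.
\end{prop}
\textit{Proof.} If $0\to\F'\to\F\to\F''$ is exact and the conclusion holds for
$\F'$ and $\F''$, then it holds for $\F$. In particular it passes to subsheaves,
so we take $\F=\Phi(N)$. We use noetherian induction on the support of $N$, and
by the same remark we may assume $N=A/\p$.

Suppose $\p\supset I$. Extend $\G/I\G$ to a coherent sheaf $G$ on $X$. By Lemma
\ref{depth} we have $\iota_*\F=\HH(G,\OO_N)$, and both claims follow.

Otherwise choose $t\in I\setminus\p$ and put $T=\F^a$. By left exactness $T/t^nT$
embeds in $\Phi(N/t^nN)^a$, which is coherent by induction. Proposition
\ref{facts}(i) for the ideal $(t)$ gives a coherent sheaf $T'$ with compatible
isomorphisms $T'/t^nT'\simeq T/t^nT$. Coherent sheaves on $\U$ are $t$-adically
complete, so the maps $\iota^*(T/t^nT)\to\F/t^n\F$ define a map
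$\widehat{T'}\to\F$, that is, a map $\alpha:T'\to T$. For a coherent
$E\subset T$, the maps $E\to T/t^nT$ come from a map $\beta:E\to T'$. The
composite $\alpha\beta$ is the inclusion of $E$, since the two adjoint maps
$\widehat E\to\F$ agree modulo every $t^n$. Hence $\alpha$ is onto and $T$ is
coherent.

Let $\mathcal K$ be the kernel of $\widehat T\to\F$. By induction
$\widehat T/t\widehat T$ embeds in $\Phi(N/tN)$, so $\mathcal K\subset
t\widehat T$. As $t$ is injective on $\F$, we get $\mathcal K=t\mathcal K$ and
$\mathcal K=0$. $\square$

\begin{cor}\label{quotient}
Let $\F$ be torsionless, and let $E$, $M$ be coherent sheaves on $X$.
\begin{enumerate}
\item If $\F$ is a quotient of $\widehat E$, then $\widehat{\F^a}\simeq\F$.
\item If $\F=\widehat M$, then $M\to\F^a$ is an isomorphism on a neighborhood.
It is an isomorphism everywhere if $M$ has depth $\geq2$ along all negligible
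sets.
\item If $\F=\widehat M$, every map $\widehat E\to\widehat M$ comes from a map
$E\to M$ on a neighborhood, which is unique after shrinking the neighborhood.
\end{enumerate}
\end{cor}
\textit{Proof.} The surjection in (i) factors through $\widehat{\F^a}$. This
proves (i) and the first claim of (ii), and (iii) follows by adjunction. Let $j$
be the embedding of the neighborhood in (ii). By adjunction $\F^a$ has no
non-zero subsheaf with negligible support, so
$\F^a\subset j_*j^*\F^a=j_*j^*M$. Under the depth assumption the last sheaf is
$M$. $\square$

\begin{theorem}\label{sheaves}
Let $\G$ be a coherent sheaf on $\U$ such that $\G^z$ admits an algebraization
for each $z\in\Sigma$. Then the dual sheaf $\G^\vee$ admits an algebraization.
\end{theorem}
\textit{Proof.} We show, by noetherian induction on the support of $N$, that
every $\Phi(N)$ admits an algebraization.

\medskip\noindent
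\textit{Step 1.} If a power of $I$ kills $N$, then $\Phi(N)$ is a coherent sheaf
on some $U_p$ and extends to $X_p$. In general let $N'$ be the quotient of $N$ by
its $I$-power torsion. By the Artin--Rees lemma the sequence
$$
0\to N\to N'\oplus N/I^nN\to N'/I^nN'
$$
is exact for large $n$. By Corollary \ref{quotient}(iii) it is enough to treat
$N'$. So we may assume that $N\neq0$ and that some $t\in I$ is injective on $N$.

\medskip\noindent
\textit{Step 2.} Put $\F=\Phi(N)$, $N_n=N/t^nN$ and $M_n=\Phi(N_n)^a$. By
induction $\widehat M_n=\Phi(N_n)$. Denote by $\rho$ the maps induced by the
projections $N_{a+b}\to N_b$, and by $\tau$ those induced by $t^b:N_a\to
N_{a+b}$. We have exact sequences
\begin{equation}\label{left}
0\to M_a\stackrel{\tau}\longrightarrow M_{a+b}\stackrel{\rho}\longrightarrow M_b.
\end{equation}
Write $*$ for $\HH(\cdot,\OO_{N_n})$. The sheaf $\Phi(N_n)=\G^*$ is a direct
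summand of $\G^{***}$, which is the completion of $M_n^{**}$. Applying
$(\cdot)^a$ and using Lemma \ref{depth} and Corollary \ref{quotient}(ii), we find
that $M_n$ is a direct summand of $M_n^{**}$.

\medskip\noindent
\textit{Step 3.} Choose a filtration of $N_1$ with quotients
$A/\p_1,\ldots,A/\p_r$, and maximal ideals $s_l\supset\p_l$. These contain $I$.
Let $\Sigma'$ be the finite set of points of $\Sigma$ over $s_1,\ldots,s_r$, and
$\Psi$ the set of points of $X$ with no specialization in $U_0\cup\Sigma'$. It is
a union of negligible sets. By Lemma \ref{critical} it has no critical points
over any $\p_l$.

We claim that $H^2_\Psi(M_n)$ is finite on every affine open subset. Each $N_n$
is an iterated extension of the $A/\p_l$, so $H^2_\Psi(\OO_{N_n})$ is finite by
Lemma \ref{finite}. By Step 2, $M_n$ is a direct summand of the kernel of a map
$\OO_{N_n}^a\to\OO_{N_n}^b$. If $Q$ is the image of that map, then $H^1_\Psi(Q)$
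is a quotient of the finite module $H^0_\Psi(\OO_{N_n}^b/Q)$. The claim follows
from the long exact sequence.

\medskip\noindent
\textit{Step 4.} On $\U$ there are exact sequences
$$
0\to\F/t^n\F\to\Phi(N_n)\to\mathcal{E}xt^1(\G,\OO_N)[t^n]\to0 ,
$$
where $[t^n]$ denotes the kernel of $t^n$. Passing from $n+1$ to $n$ induces
multiplication by $t$ on the last term. The $t$-power torsion of a coherent sheaf
is killed by some $t^c$. Hence for $m\geq n+c$ the image of $\Phi(N_m)$ in
$\Phi(N_n)$ is $\F/t^n\F$.

Now let $z\in\Sigma'$ and $\G^z=\widehat L$. The pullback of $M_n$ to $X^z$ and
the sheaf $\HH(L,\OO_{N_n})$ have the same completion. Both have depth $\geq2$
along negligible sets, by Step 2 and Lemma \ref{depth}. Corollary
\ref{quotient}(ii) identifies them, compatibly with $\rho$ and $\tau$. So the
previous paragraph also applies on $X^z$, with $\HH(L,\OO_N)$ in place of $\F$.
Since $\Sigma'$ is finite, one value of $c$ serves in all cases.

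Put $C_n=\rho(M_{n+c})\subset M_n$. As $t$ is injective on $\F$ and on
$\HH(L,\OO_N)$, the complexes
$$
S(a,b):\qquad 0\to C_a\stackrel{\tau}\longrightarrow C_{a+b}
\stackrel{\rho}\longrightarrow C_b\to0
$$
are exact at all points of $U_0\cup\Sigma'$. Hence they are exact outside $\Psi$.

\medskip\noindent
\textit{Step 5.} We show that $\{M_n\}$ satisfies the Mittag-Leffler condition.
It suffices to work on an affine open subset $W$. For a coherent sheaf $M$ put
$h^j(M)=\varinjlim H^j(W\setminus Z,M)$, the limit over closed $Z\subset\Psi$.
Then $h^0(M_n)=M_n$ by Step 2, and $h^1(M_n)=H^2_\Psi(M_n)$ is finite by Step 3.
The modules $P_n=h^0(C_n)$ satisfy $\rho(M_{n+c})\subset P_n\subset M_n$, so it
is enough to consider $\{P_n\}$. The complex $S(1,n)$ gives an exact sequence
$$
P_{n+1}\stackrel{\rho}\longrightarrow P_n
\stackrel{\partial_n}\longrightarrow h^1(C_1).
$$
For $e\leq n$ the morphism $(1,\tau,\tau):S(1,e)\to S(1,n)$ shows that
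$\partial_n\tau=\partial_e$. So the images of the $\partial_n$ increase. The
morphism $(\rho,\rho,1):S(c+1,n)\to S(1,n)$ shows that they lie in the image of
$h^1(C_{c+1})\to h^1(C_1)$. This map factors through the finite module
$h^1(M_{c+1})$. Therefore the images of the $\partial_n$ are constant from some
index $e$ on, which gives
$$
P_n=\rho(P_{n+1})+\tau(P_e)\qquad\textrm{for } n\geq e .
$$
If $n\geq m+e$, the second summand maps to zero in $P_m$. Thus $P_n$ and
$P_{n+1}$ have the same image in $P_m$.

\medskip\noindent
\textit{Step 6.} Let $E_n\subset M_n$ be the stable image. On an affine open
subset, $M=\varprojlim M_n$ maps onto $E_n$, and by \eqref{left} the kernel is
$t^nM$. Hence $E_{n+1}/t^nE_{n+1}=E_n$. By Proposition \ref{facts}(i) there is a
coherent sheaf $E$ with $E/t^nE=E_n$ for all $n$. Step 4 gives compatible
isomorphisms $\widehat E_n\simeq\F/t^n\F$, so $\widehat E\simeq\F$. $\square$

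\begin{theorem}\label{vector}
For a vector bundle $\F$ on $\U$ the following are equivalent:
\begin{enumerate}
\item $\F$ admits an algebraization;
\item $\F$ has bounded defect at each $z\in\Sigma$;
\item $\F^z$ is generated by global sections for each $z\in\Sigma$;
\item $\F^z$ admits an algebraization for each $z\in\Sigma$.
\end{enumerate}
\end{theorem}
\textit{Proof.} We saw (i)$\Rightarrow$(ii) in Section 2.1. Assume (ii), and let
$W_p$ be the completed stalk of $(i_p)_*F_p$ at $z$. By flat base change
$\Gamma(\U^z,\F^z)=\varprojlim W_p$. Finite modules over a complete local ring
are linearly compact, so the image of $\varprojlim W_p$ in $W_0$ is the
intersection of the images of the $W_p$. By (ii) it contains $JW_0$, where $J$ is
a power of the ideal of $Z_0$. These sections generate $\F^z/I\F^z$, and
Nakayama's lemma gives (iii). Corollary \ref{quotient}(i) on $X^z$ gives
(iii)$\Rightarrow$(iv), and Theorem \ref{sheaves} for $\G=\F^\vee$ gives
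(iv)$\Rightarrow$(i). $\square$

\bigskip\noindent
\textbf{Remark.} The hypothesis of \cite{B1}, Theorem 6(ii), makes the stalks
$(D_p)_z$ at $z\in\Sigma$ eventually constant, so it implies (ii). A bound on the
defects is what the Remark in Section 2.3 of \cite{B1} expects the zero cycle in
the Uhlenbeck functor to provide. Theorem \ref{vector} shows that such a bound is
enough.

\section{Algebraization of maps and principal bundles.}

Let $\Y$ be an algebraic stack over $X$. For an $X$-scheme $T$ we write $\Y(T)$
for the groupoid of $X$-morphisms $T\to\Y$, and we put
$\Y(\U)=\varprojlim\Y(U_p)$. Maps to a stack over $A$ are covered by pulling
that stack back to $X$. An object of $\Y(\U)$ or $\Y(\U^z)$ \textit{admits an
algebraization} if it comes from a neighborhood in $X$ or $X^z$, respectively.

\begin{theorem}\label{main}
Let $\Y\to X$ be locally of finite type with affine diagonal. Consider the
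completion functor $\varinjlim\Y(U)\to\Y(\U)$, where $U$ runs over neighborhoods.
\begin{enumerate}
\item It is fully faithful.
\item An object $\sigma\in\Y(\U)$ admits an algebraization if and only if
$\sigma^z$ does for each $z\in\Sigma$. In particular, the functor is an
equivalence if $\Sigma=\emptyset$.
\item If $\Y$ is a separated algebraic space, the functor is an equivalence.
\end{enumerate}
\end{theorem}
We begin with affine schemes over $X$. Let $V$ run over the affine open subsets
of $U_0$ which lie in an affine open subset of $X$. The ring
$R_V=\Gamma(V,\OO_{\U})$ is noetherian and $I$-adically complete. The morphism
$\Spec R_V\to X$ is flat, and its image consists of the generizations of points
of $V$. By a \textit{system} of modules, algebras or schemes we mean one such
object over each $R_V$, together with transitive base change isomorphisms for
$V'\subset V$. Systems of finite modules are the same as coherent sheaves on
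$\U$. Inclusions and surjectivity can be tested on finitely many $V$ covering
$U_0$.

Let $\G$ be coherent and $\B$ a system of flat modules. Then
$\Hom(\G_V,\B_V)=\G_V^\vee\otimes\B_V$. Hence \textit{any map $\G\to\B$ factors
canonically through $\G^{\vee\vee}$}. In particular every coherent subsheaf of
$\B$ is torsionless.

\begin{lemma}\label{affine}\
\begin{enumerate}
\item Let $T_1,T_2$ be affine and of finite type over a neighborhood, with $T_1$
flat. Any morphism from the system induced by $T_1$ to the system induced by
$T_2$ comes from a morphism $T_1\to T_2$ over a smaller neighborhood, which is
unique after further shrinking.
\item Let $\B$ be a system of flat algebras, generated by the image of a map
$\widehat E\to\B$ with $E$ coherent on $X$. Then $\B$ is induced by an
$\OO_X$-algebra of finite type.
\end{enumerate}
\end{lemma}
\textit{Proof.} (i) Let $B_1,B_2$ be the corresponding algebras. Write $B_2$ as
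the quotient of $\Sym E$ by the ideal generated by $E'\subset\Sym E$, with $E$
and $E'$ coherent. The given morphism sends $\widehat E$ into $\widehat M$ for
some coherent $M\subset B_1$, and $\widehat M$ is torsionless. By Corollary
\ref{quotient}(iii) it comes from a map $E\to B_1$ on a neighborhood. The image
of the induced map $E'\to B_1$ has zero completion, so it vanishes on a smaller
neighborhood. The same argument gives uniqueness.

(ii) The image $\B_n$ of $\Sym^{\leq n}\widehat E$ in $\B$ is torsionless. By
Proposition \ref{key}, the kernel $K_n$ of $\Sym^{\leq n}E\to\B_n^a$ completes to
the kernel of $\Sym^{\leq n}\widehat E\to\B$. The quotient of $\Sym E$ by the
ideal generated by all the $K_n$ induces $\B$. $\square$

\bigskip\noindent
\textit{Proof of Theorem \ref{main}.} For $s,s'\in\Y(U)$ the scheme
$Isom(s,s')$ is affine and of finite type over $U$. So (i) follows from Lemma
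\ref{affine}(i) with $T_1=U$. The ``only if'' part of (ii) is clear. It remains
to algebraize $\sigma$ under the hypotheses of (ii) or (iii).

\medskip\noindent
\textit{Step 1.} Replace $\Y$ by a quasi-compact open substack containing the
image of $U_0$, and choose a smooth surjection $q:W\to\Y$ from an affine scheme.
The morphism $q$ is affine. By Proposition \ref{facts}(iii), $\sigma$ gives
compatible $X$-morphisms $\sigma_V:\Spec R_V\to\Y$. The fiber products
$$
T_V=W\times_\Y\Spec R_V=\Spec\B_V
$$
define a system $\B$ of smooth, faithfully flat algebras.

\medskip\noindent
\textit{Step 2.} We check that Lemma \ref{affine}(ii) applies to $\B$. In case
(iii), $T_V$ is closed in $W\times_X\Spec R_V$, and $W\to X$ is affine of finite
type. So $\B$ is a quotient of some $\Sym\widehat E$.

In case (ii), choose a coherent subsheaf $Q\subset q_*\OO_W$ which generates it
as an algebra (\cite{LM}, 15.4). The image of $\G=\sigma^*Q$ generates $\B$, and
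hence so does the image of $\G^{\vee\vee}$. For $z\in\Sigma$, the pullback of $Q$
by an algebraization of $\sigma^z$ gives an algebraization of $\G^z$. By Theorem
\ref{sheaves} the sheaf $\G^\vee$ admits an algebraization, and therefore so does
$\G^{\vee\vee}$.

\medskip\noindent
\textit{Step 3.} Thus the $T_V$ are induced by an affine morphism $T\to X$ of
finite type. By faithfully flat descent it is smooth and surjective over the
local rings of $X$ at the points of $U_0$, hence over a neighborhood $U$. We
restrict $T$ to $U$, and shrink $U$ whenever necessary. By Lemma \ref{affine}(i)
the projections $T_V\to W$ come from an $X$-morphism $T\to W$. Composing it with
$q$ we get $y\in\Y(T)$.

The scheme $Isom(pr_1^*y,pr_2^*y)$ is affine and of finite type over
$T\times_UT$. Over $R_V$ the object $y$ is the pullback of $\sigma_V$, so this
scheme has compatible sections over the $R_V$ which satisfy the cocycle
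condition. Apply Lemma \ref{affine}(i) with sources $T\times_UT$ and
$T\times_UT\times_UT$. It shows that these sections come from a descent datum on
$y$. Hence $y$ descends to an object $s\in\Y(U)$ which induces the $\sigma_V$,
compatibly in $V$. The completion of $s$ is $\sigma$. $\square$

\begin{cor}\label{principal}
Let $G$ be a flat affine group scheme of finite type over $X$, and $\mathcal P$
an fppf principal $G$-bundle on $\U$.
\begin{enumerate}
\item $\mathcal P$ admits an algebraization if and only if $\mathcal P^z$ does
for each $z\in\Sigma$.
\item If $G$ is a closed subgroup scheme of $GL_n$, then $\mathcal P$ admits an
algebraization if and only if the associated vector bundle has bounded defect at
each $z\in\Sigma$.
\end{enumerate}
\end{cor}
\textit{Proof.} Part (i) is Theorem \ref{main}(ii) for $\Y=BG$. In (ii) the
condition is necessary by Theorem \ref{vector}. If it holds, the same theorem
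algebraizes the induced $GL_n$-bundle to a bundle $Q$ on a neighborhood. Then
$\mathcal P$ is given by a section over $\U$ of the separated algebraic space
$Q/G$. Algebraize this section by Theorem \ref{main}(iii), and pull back the
$G$-bundle $Q\to Q/G$. $\square$

\section{Change of base.}

In this section $A$ is local with residue field $K$, $I=\m$ is its maximal
ideal, and $X_0$ is $S_2$. Thus $\Sigma$ consists of the generic points of $Z_0$
of codimension two. A local homomorphism $A\to A'$ of complete noetherian local
rings gives a new situation of the same kind, with open subset $U_0\otimes_KK'$.
We write $\F_{A'}$ for the pullback of $\F$. The proof below is modeled on
Kronecker's description of rational functions by Hankel matrices of finite rank.

\begin{theorem}\label{base}
Let $\F$ be a vector bundle on $\U$.
\begin{enumerate}
\item If $A\to A'$ is injective and $\F_{A'}$ admits an algebraization, then so
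does $\F$.
\item If $A$ is reduced and $\F_{A/\p}$ admits an algebraization for every prime
$\p$ with $\dim A/\p=1$, then so does $\F$.
\end{enumerate}
\end{theorem}
\textit{Proof. Step 1.} Fix $z\in\Sigma$ and an affine open $\Spec R\ni z$ which
meets $Z_0$ only inside $\overline{\{z\}}$. Let $y=(y_1,\ldots,y_e)$ be elements
of $R$ lifting a transcendence basis of $k(z)$ over $K$. Let $B$ be the
completion of $A[y]_{\m A[y]}$. It is flat over $A$, with maximal ideal $\m B$
and residue field $K(y)$. Put $B_p=B/\m^{p+1}B$.

Take the first differential in the \v{C}ech complex of $F_p$ for a fixed finite
affine covering of $U_0\cap\Spec R$, and tensor it with $B_p$ over $A[y]$. Both
terms are flat over $A/\m^{p+1}$, hence free over $B_p$. For $p=0$ choose bases
in which the differential has the block form
$\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$, and lift them
compatibly to all $p$. The differential becomes
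$\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\epsilon\end{smallmatrix}\right)$
with $\epsilon$ invertible. Its kernel projects isomorphically onto the kernel of
$\delta_p=\alpha-\beta\epsilon^{-1}\gamma$. Since $\delta_0=0$, we obtain
$$
(D_p)_z\simeq\mathrm{Im}(\delta_p)\otimes_BK(y).
$$
The $\delta_p$ are the reductions of an infinite matrix $\delta$ over $B$. For
$\F_{A'}$ the same construction gives the image of $\delta$ under $B\to B'$. That
matrix computes in the same way the sum of the stalks of the defects at the
critical points over $z$.

\medskip\noindent
\textit{Step 2.} Let $L\subset\prod B$ be the span of the columns of $\delta$. We
claim that three conditions are equivalent: (a) $\F$ has bounded defect at $z$;
(b) $L$ is finitely generated; (c) finitely many coordinates embed $L$ in some
$B^r$.

As $L$ maps onto each $\mathrm{Im}(\delta_p)$, (b) implies (a). If (a) holds,
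finitely many columns generate all the $\mathrm{Im}(\delta_p)$. They then
generate $\varprojlim\mathrm{Im}(\delta_p)$, which contains $L$, so (b) holds.
Clearly (c) implies (b). If (b) holds, the coordinates generate a submodule of
the finite module $\Hom_B(L,B)$, which gives (c).

\medskip\noindent
\textit{Step 3.} Let $A\to A'$ be injective. By Chevalley's lemma the ideals
$\mathfrak q_n=A\cap\m'^{\,n}$ define the topology of $A$. The maps
$B/\mathfrak q_nB\to B'/\m'^{\,n}B'$ are injective, since they are obtained from
injective maps of polynomial rings by inverting non-zero divisors. So $B\to B'$
is injective. Therefore (c) over $B'$ implies (c) over $B$, and (i) follows from
Theorem \ref{vector}.

\medskip\noindent
\textit{Step 4.} Let $A$ be reduced and suppose that (b) fails at $z$. The ring
$B$ embeds in the product of the $B/\p B$ over the minimal primes of $A$, so we
may assume that $A$ is a domain. It is dominated by a complete discrete valuation
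ring $A'$. Then $B'$ is a discrete valuation ring, and $B$ is a domain by Step 3.
Likewise $\p B$ is prime for each prime $\p$ of $A$. As (c) fails, $\delta$ has a
non-zero minor $\Delta_n$ of each size $n$.

We have $\dim A\geq1$, since over a field there is nothing to algebraize. If
$\dim A\geq2$ then $A$ has uncountably many primes $\p$ of height one, because
the maximal ideal of a complete local ring is not a countable union of smaller
primes \cite{Bu}. The corresponding $\p B$ are distinct primes of height one, and
each $\Delta_n$ lies in finitely many of them. So some $\p B$ contains no
$\Delta_n$, and (b) fails over $A/\p$. Induction on the dimension proves (ii).
$\square$

\bigskip\noindent
By Corollary \ref{principal} the theorem also holds for principal bundles over
flat closed subgroups of $GL_n$. Reducedness is needed in (ii). Over
$k[[t]][\varepsilon]/\varepsilon^2$, the extension with class $\varepsilon\xi$,
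for $\xi$ as in Example 2, has unbounded defect and splits modulo $\varepsilon$.

\section{Representability.}

Let $\Lambda$ be an excellent ring and $X$ a proper flat $\Lambda$-scheme whose
fibers are $S_2$ of pure dimension $d$. Let $\Y\to X$ be locally of finite type
with affine diagonal. For a $\Lambda$-algebra $R$, call an open subset
$U\subset X_R$ \textit{big} if it is quasi-compact and its complement has
codimension $\geq3$ in each fiber. Put $\M(R)=\varinjlim\Y(U)$, the limit over
big $U$.

\begin{theorem}\label{stack}
$\M$ is an algebraic stack, locally of finite type over $\Lambda$, with affine
diagonal.
\end{theorem}
The main theorem of \cite{B2} is the case when $\Lambda$ is a field and $\Y$ is
the classifying stack of a reductive group. We use Artin's criterion in the
following form (\cite{St}, Tags 07Y4 and 0CYF; compare \cite{H2}). A limit
preserving \'etale stack over $\Lambda$ with representable diagonal is algebraic
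if:
\begin{itemize}
\item[(a)] it preserves fiber products $R_1\times_RR'$ in which $R'\to R$ is a
square zero extension;
\item[(b)] formal objects over complete noetherian local rings are effective;
\item[(c)] over fields of finite type, infinitesimal automorphisms and first
order deformations form finite-dimensional spaces;
\item[(d)] first order deformations with coefficients in a module $M$ commute
with countable products in $M$, and there is an obstruction theory $O$ for which
$O(\prod M_k)\to\prod O(M_k)$ is injective.
\end{itemize}

\noindent
\textit{Proof. Step 1.} The locus where the fibers of $X$ are Cohen--Macaulay is
open (\cite{EGA}, IV.12.1.1) and big. We use only big sets contained in it. By
properness and semicontinuity of fiber dimension, a big set over a filtered
direct limit of rings comes from a big set at a finite stage. Hence $\M$ is limit
preserving. Let $U_1\subset U$ be big and $M$ an $R$-module. Reduction to
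noetherian $R$ and finite $M$, and the depth of the fibers, give
\begin{equation}\label{vanish}
\mathcal H^j_{X_R\setminus U}(\OO_M)=0\quad(j\leq1),\qquad
\mathcal H^j_{U\setminus U_1}(\OO_M|_U)=0\quad(j\leq2).
\end{equation}

Let $R$ be noetherian and $s,s'\in\Y(U)$. Present the algebra of $Isom(s,s')$ by
generators $E$ and relations $E'$ as in Lemma \ref{affine}, and extend both
coherently to $X_R$. By \eqref{vanish}, the isomorphisms between $s$ and $s'$
over any big subset of $U_{R'}$ are the maps $E\to\OO_{X_{R'}}$ which kill $E'$.
For coherent $E$ the functor $R'\mapsto\Hom(E,\OO_{X_{R'}})$ is an affine scheme
of finite type (\cite{St}, Tag 08K6). Applying this to $E$ and $E'$, we see that
the diagonal of $\M$ is affine. We also see that $\Y(U)\to\M(R)$ is fully
faithful, and by passing to limits this holds for every $R$.

Let $R\to R'$ be \'etale and faithfully flat. The image $U\subset X_R$ of a big
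$U'\subset X_{R'}$ is big. By full faithfulness, a descent datum in $\M$ on an
object of $\Y(U')$ is defined on all of $U'\times_UU'$, so it is effective. Thus
$\M$ is a stack.

\medskip\noindent
\textit{Step 2.} For $s\in\Y(U)$ let $K$ be the derived pullback of the cotangent
complex $L_{\Y/X}$. It lies in degrees $\leq1$. Put $F^j(M)=\Ext^j_U(K,\OO_M)$.
For a square zero extension of $R$ by $M$, the obstruction to lifting $s$ lies in
$F^1(M)$. If it vanishes, the classes of liftings form a torsor under $F^0(M)$,
and their automorphisms are $F^{-1}(M)$ (\cite{O}, Theorem 1.5). By
\eqref{vanish}, shrinking $U$ is bijective on $F^{-1}$ and $F^0$ and injective on
$F^1$. So, as in \cite{B2}, the liftings of $s$ in $\M$ are the same as the
liftings defined on all of $U$. We take $O=\varinjlim_UF^1$.

Condition (a) can now be checked on a fixed big subset of $X_{R_1}$. Since $X$ is
flat, it becomes the fact that an algebraic stack turns the pushout of a
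thickening along an affine morphism into a fiber product (\cite{St}, Tag 07WN).
Similarly, a formal object of $\M$ is an object of $\Y(\U)$ for one big $U_0$.
Here $\Sigma=\emptyset$, so Theorem \ref{main} algebraizes it. Every neighborhood
of $U_0$ is big by semicontinuity, which proves (b).

\medskip\noindent
\textit{Step 3.} The pair $(U,s)$ is defined over a finitely generated subalgebra
of $R$, and passing to it does not change $F^j(M)$. So for (c) and (d) we may
assume that $R$ is noetherian. Let $J$ be the ideal of $Z=X_R\setminus U$. We
claim that one power $J^c$ kills $\mathcal H^2_Z(\OO_M)$ for all $M$. The
argument follows Roberts \cite{Ro}.

Write the ring $C$ of an affine open subset of $X_R$ as a quotient of a
polynomial ring $P$ over $R$ in $d+e$ variables. By flatness $C$ is a perfect
$P$-module. With $D=R\Hom_P(C,P)$ we have
$$
R\Gamma_Z(C\otimes_RM)=R\Hom_P\big(D,R\Gamma_Z(P\otimes_RM)\big).
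$$
The complex $R\Gamma_Z(P\otimes_RM)$ lies in degrees $\geq e+3$. Hence
$H^2_Z(C\otimes_RM)$ is killed by the product of the annihilators of the $H^j(D)$
with $j>e$. These modules are supported on $Z$, because the fibers of $U$ are
Cohen--Macaulay of dimension $d$. This proves the claim.

\medskip\noindent
\textit{Step 4.} Extend the truncation $\tau_{\geq-1}K$ to a bounded complex
$\overline K$ on $X_R$ with coherent cohomology in degrees $\leq1$. Put
$$
G^j_n(M)=\Ext^j_{X_R}(J^n\otimes^L\overline K,\OO_M).
$$
Since $X_R$ is proper and flat, these are coherent functors \cite{H1}. They
commute with products and take finite modules to finite modules. By Deligne's
formula (\cite{RD}, Appendix), $F^j=\varinjlim_nG^j_n$ for $j\leq1$. The local
cohomology sequence and \eqref{vanish} give $F^{-1}=G^{-1}_n$ and an exact
sequence
$$
0\to G^0_n(M)\to F^0(M)\to
\Hom\big(J^n\otimes\mathcal H^1(\overline K),\mathcal H^2_Z(\OO_M)\big)
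\to G^1_n(M)\to F^1(M).
$$
By Step 3, passing from $n$ to $n+c$ is zero on the middle term. Therefore
$F^0=G^0_c$, which gives (c) and the first half of (d). Also, the kernel of
$G^1_n(M)\to F^1(M)$ maps to zero in $G^1_{n+c}(M)$.

Finally, let an element of $F^1(\prod M_k)$ vanish in every $F^1(M_k)$. Lift it
to some $G^1_n(\prod M_k)$. The lift vanishes in
$\prod G^1_{n+c}(M_k)=G^1_{n+c}(\prod M_k)$, so the element is zero. As shrinking
$U$ is injective on $F^1$, this proves the second half of (d). $\square$

\begin{thebibliography}{SGA2}

\bibitem[B1]{B1} V. Baranovsky, Algebraization of bundles on non-proper schemes,
arXiv:0802.4338.

\bibitem[B2]{B2} V. Baranovsky, Bundles on non-proper schemes: representability,
arXiv:0810.0091.

\bibitem[BH]{BH} B. Bhatt, D. Halpern-Leistner, Tannaka duality revisited,
Adv. Math. 316 (2017).

\bibitem[Bo]{Bo} J.-B. Bost, Algebraization of formal morphisms and formal
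subbundles, appendix to H. Esnault, V. Srinivas, Simply connected varieties in
characteristic $p>0$, arXiv:1404.7838.

\bibitem[Bu]{Bu} L. Burch, Codimension and analytic spread, Proc. Cambridge
Philos. Soc. 72 (1972).

\bibitem[EGA]{EGA} A. Grothendieck, J. Dieudonn\'e, \'El\'ements de g\'eom\'etrie
alg\'ebrique III, IV, Publ. Math. IH\'ES (1961--1967).

\bibitem[F1]{F1} G. Faltings, Some theorems about formal functions, Publ. RIMS 16
(1980).

\bibitem[F2]{F2} G. Faltings, Der Endlichkeitssatz in der lokalen Kohomologie,
Math. Ann. 255 (1981).

\bibitem[H1]{H1} J. Hall, Cohomology and base change for algebraic stacks,
Math. Z. 278 (2014).

\bibitem[H2]{H2} J. Hall, Openness of versality via coherent functors, J. Reine
Angew. Math. 722 (2017).

\bibitem[HR]{HR} J. Hall, D. Rydh, Coherent Tannaka duality and algebraicity of
Hom-stacks, arXiv:1405.7680.

\bibitem[L]{L} J. Lurie, Tannaka duality for geometric stacks,
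arXiv:math/0412266.

\bibitem[LM]{LM} G. Laumon, L. Moret-Bailly, Champs alg\'ebriques, Springer,
2000.

\bibitem[O]{O} M. Olsson, Deformation theory of representable morphisms of
algebraic stacks, Math. Z. 253 (2006).

\bibitem[R]{R} Mich\`ele Raynaud, Th\'eor\`emes de Lefschetz en cohomologie
coh\'erente et en cohomologie \'etale, M\'em. Soc. Math. France 41 (1975).

\bibitem[RD]{RD} R. Hartshorne, Residues and duality, with an appendix by
P. Deligne, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Ro]{Ro} P. Roberts, Two applications of dualizing complexes over local
rings, Ann. Sci. \'Ecole Norm. Sup. 9 (1976).

\bibitem[SGA2]{SGA2} A. Grothendieck, Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux, North-Holland, 1968.

\bibitem[St]{St} The Stacks Project, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
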